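\documentclass{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[text={144mm,220mm},centering]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\newcommand{\A}{\mathbf{A}}
\newcommand{\B}{\mathbf{B}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\I}{\mathbf{I}}
\newcommand{\K}{\mathbf{K}}
\newcommand{\LL}{\mathbf{L}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\kp}{k_{\mathrm{p}}}
\newcommand{\demph}[1]{\textbf{\textup{#1}}}

\title{From coarse to fine M\"obius inversion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haigh and Leinster showed that fine M\"obius inversion for a category
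implies coarse M\"obius inversion. We prove two converses. A category has
fine M\"obius inversion exactly when all its coslices have coarse M\"obius
inversion, and this is decided by one integer for each idempotent. A
category has coarse M\"obius inversion exactly when some category on the
same graph has fine M\"obius inversion. We then extend Leinster's
characterization of M\"obius categories from the integers to every
nontrivial commutative ring, in a sharp form. Finally, we show that
nontrivial isomorphisms are the only obstruction to embedding a finely
finite category in one with fine M\"obius inversion.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

The zeta function of a locally finite poset is always invertible. This is
the starting point of Rota's theory of M\"obius inversion~\cite{Rota}, and
it fails when posets are replaced by categories. A category in fact has two
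zeta functions. The \emph{fine} one, studied by Leroux and
collaborators~\cite{Lero,CLL} and by Haigh~\cite{Haig}, is the constant
function $1$ on maps, and is to be inverted under the convolution
\[
(\alpha*\beta)(f)=\sum_{hg=f}\alpha(g)\beta(h).
\]
The \emph{coarse} one~\cite{Haig,ECC} is the matrix that counts the maps
between each pair of objects. Either may fail to have an inverse.

The adjectives come from Leinster~\cite{NMI}, two of whose theorems concern
us here. His comparison theorem, extending a result of Haigh, says that a
patch-finite category with fine M\"obius inversion has coarse M\"obius
inversion. His characterization theorem says that a finely finite category
is M\"obius in the sense of Leroux if and only if all its subcategories
have fine M\"obius inversion over $\Z$. Neither says which categories have
fine M\"obius inversion. We answer that question and use the answer to
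sharpen both theorems. Throughout, the coefficients lie in an arbitrary
nontrivial commutative ring $k$.

After a review of the definitions (Section~\ref{sec:review}), we turn the
comparison theorem into an equivalence (Theorem~\ref{thm:local}). A finely
finite category, whose homsets may be infinite, has fine M\"obius inversion
if and only if each of its coslices has coarse M\"obius inversion. Only a
small part of each coslice matters: we attach a determinant $d(e)\in\Z$ to
each idempotent $e$, and the condition is that every $d(e)$ is a unit of
$k$.

Coarse M\"obius inversion depends only on the underlying graph. So the
comparison theorem gives a necessary condition for the graph of a
patch-finite category to carry a composition with fine M\"obius inversion.
In Section~\ref{sec:graph} we prove that the condition is sufficient.

Section~\ref{sec:mobius} treats the characterization theorem. As stated, it
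is false over $\Q$. It becomes true over every $k$ if a subcategory is
allowed to use up to five copies of each object. More exactly, $n$ copies
suffice if and only if $n\geq5$ or $(n+1)!$ is not a unit of $k$
(Theorem~\ref{thm:sharp}). Leinster's theorem is the case $n=1$, $k=\Z$.

That theorem identifies the largest subcategory-closed class
\emph{contained in} the class of categories with fine M\"obius inversion
over $\Z$. In Section~\ref{sec:embed} we identify the smallest such class
\emph{containing} it. It consists of all finely finite categories whose
isomorphisms are identities.

Appendix~\ref{app:units} describes the invertible elements of an arbitrary
fine incidence algebra, as needed for Theorem~\ref{thm:local}.
Appendix~\ref{app:rigs} deals with the rigs that are not rings, which are
also allowed as coefficients in~\cite{NMI}.

\paragraph*{Related work}
For M\"obius categories, the invertible elements of the incidence algebra
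were found by Content, Lemay and Leroux~\cite{CLL}. Lawvere and
Menni~\cite{LaMe} studied M\"obius categories through their intervals, and
G\'alvez-Carrillo, Kock and Tonks~\cite{GKT} extended the theory to
decomposition spaces. The numerical inversion formulas there assume the
M\"obius condition, which excludes nontrivial idempotents.
Vigneaux~\cite{Vign} gives combinatorial formulas for the coarse M\"obius
function.

The method of Appendix~\ref{app:units} is taken from the
Clifford--Munn--Ponizovski\u{\i} theory of representations of finite
semigroups (see~\cite{GMS}). For a finite monoid over a field,
Theorem~\ref{thm:units} is a direct consequence of that theory. The
compositions used in Lemma~\ref{lemma:flat} are those of Berger and
Leinster~\cite[Section~4]{BeLe} and, with small changes, of
Allouch~\cite{Allo}. They were introduced to decide which matrices come
from categories, a problem settled in~\cite{AlSi}. Lemma~\ref{lemma:omega}
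rests on the familiar group in the minimal ideal of a finite monoid;
compare~\cite{GhSi}.

\paragraph*{Notation}
Categories are small, and $hg$ means $g$ followed by $h$. Identities count
as idempotents. The cardinality of a finite set $X$ is $\#X$. A
\demph{ring} is commutative and has $1\neq0$. Outside
Appendix~\ref{app:rigs}, $k$ is a ring.

\section{The two kinds of M\"obius inversion}
\label{sec:review}

We recall what we need from~\cite{NMI}, keeping its terminology.

\subsection*{The fine theory}

A category $\A$ is \demph{finely finite} if every map $f$ has only finitely
many factorizations $f=hg$. The $k$-valued functions on its maps then form
an algebra $k\A$ under convolution. The unit $\delta$ is the indicator
function of the identities, and $\zeta=\zeta_\A$ is the constant function
$1$. If $\zeta$ has an inverse $\mu_\A$, then $\A$ has \demph{fine M\"obius
inversion} over $k$.

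Let $F\colon\B\to\A$ be a functor between finely finite categories. If $F$
is bijective on objects and has finite fibres on maps, then summation over
fibres is an algebra homomorphism $F_!\colon k\B\to k\A$
\cite[Proposition~2.1]{NMI}. We call $F$ \demph{ULF} if, for each map $f$
of $\B$, every factorization of $Ff$ into two maps lifts uniquely to one of
$f$. In that case composition with $F$ is an algebra homomorphism
$F^*\colon k\A\to k\B$ (see~\cite{CLL} and \cite[Section~5]{NMI}).

A category is \demph{gaunt} if all its isomorphisms are identities. It is
\demph{M\"obius} if it is finely finite and gaunt and all its idempotents
are identities. A M\"obius category has fine M\"obius inversion over every
ring (\cite{CLL}; see \cite[Theorem~6.1]{NMI} for this form of the
definition).

\begin{thm}[{Leinster \cite[Theorem~6.3]{NMI}}]\label{thm:leinster}
A finely finite category is M\"obius if and only if each of its
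subcategories has fine M\"obius inversion over $\Z$.
\end{thm}

One step of Leinster's proof works over any ring.

\begin{lemma}\label{lemma:gaunt}
A category with fine M\"obius inversion over $k$ is gaunt.
\end{lemma}

\begin{proof}
Let $i$ be an isomorphism with domain $a$. Then $(g,h)\mapsto(g,ih)$ is a
bijection from the factorizations of $1_a$ to those of $i$. Hence
$\delta(i)=(\mu*\zeta)(i)=(\mu*\zeta)(1_a)=1$.
\end{proof}

\subsection*{The coarse theory}

The \demph{patch} $[a,b]$ of $\A$ is the full subcategory on the objects
$c$ admitting maps $a\to c\to b$. If all patches are finite, $\A$ is
\demph{patch-finite}. This property depends only on the underlying graph,
and implies fine finiteness. For such an $\A$, let $\kp\A$ be the algebra
of matrices $(\alpha(a,b))_{a,b\in\A}$ over $k$ such that $\alpha(a,b)=0$
whenever $\A(a,b)=\emptyset$. The coarse zeta function is
$\zeta_\A(a,b)=\#\A(a,b)$. If it has an inverse $\mu_\A\in\kp\A$, then $\A$
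has \demph{coarse M\"obius inversion} over $k$.

\begin{thm}[{Haigh \cite{Haig}, Leinster \cite[Theorem~3.9]{NMI}}]
\label{thm:haigh}
A patch-finite category $\A$ with fine M\"obius inversion over $k$ has
coarse M\"obius inversion over $k$, and
$\mu_\A(a,b)=\sum_{f\colon a\to b}\mu_\A(f)$.
\end{thm}

Characteristic zero is a standing assumption in \cite[Section~3]{NMI}, but
it is not needed here. The proof is to apply $F_!$, where $F$ is the
functor from $\A$ to its preorder reflection.

A \demph{strong component} of a category is a patch of the form $[a,a]$.
The strong components partition the objects. For a finite category $\C$,
write $\det\C\in\Z$ for the determinant of the matrix $(\#\C(a,b))$. The
following triangularity argument is standard.

\begin{lemma}\label{lemma:blocks}
Let $\A$ be patch-finite. An element $\alpha\in\kp\A$ is invertible if and
only if its restriction to each strong component is an invertible matrix.
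In particular, $\A$ has coarse M\"obius inversion over $k$ if and only if
$\det\C$ is a unit of $k$ for each strong component $\C$.
\end{lemma}

\begin{proof}
Restriction to a strong component is an algebra homomorphism, which gives
`only if'. Conversely, suppose that the block diagonal part $\beta$ of
$\alpha$ is invertible, and put $\gamma=\beta^{-1}(\alpha-\beta)$. Then
$\gamma$ vanishes on pairs of objects in the same strong component. So
$\gamma^n(a,b)=0$ once $n$ exceeds the number of objects of $[a,b]$. Thus
$\sum_{n\geq0}(-\gamma)^n$ is defined and is inverse to
$1+\gamma=\beta^{-1}\alpha$.
\end{proof}

\section{Coslices and idempotents}
\label{sec:local}

Here we give a necessary and sufficient condition for fine M\"obius
inversion.

Let $\A$ be finely finite and $a\in\A$. The objects of the coslice $a/\A$
are the maps with domain $a$, and a map $g\to g'$ is a map $h$ of $\A$ with
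$hg=g'$. Since $g'$ has finitely many factorizations, there are finitely
many maps into $g'$ altogether. Hence $a/\A$ is patch-finite, whether or
not $\A$ is.

\begin{defn}
Let $e\colon a\to a$ be an idempotent. We write $\LL(e)$ for the strong
component of $e$ in $a/\A$, and put $d(e)=\det\LL(e)$.
\end{defn}

Thus $\LL(e)$ is a finite category. Its objects are the maps $g$ with
domain $a$ such that $ge=g$ and $hg=e$ for some $h$. (In a monoid, they
form the $\mathcal{L}$-class of $e$ in the sense of Green.)

\begin{thm}\label{thm:local}
For a finely finite category $\A$, the following are equivalent:
\begin{enumerate}
\item $\A$ has fine M\"obius inversion over $k$;
\item every patch-finite category admitting a ULF functor to $\A$ has
coarse M\"obius inversion over $k$;
\item every coslice $a/\A$ has coarse M\"obius inversion over $k$;
\item $d(e)$ is a unit of $k$ for every idempotent $e$ of $\A$.
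\end{enumerate}
When they hold, $\mu_\A(f)=\mu_{a/\A}(1_a,f)$ for each map $f$ with domain
$a$.
\end{thm}

\begin{proof}
Assume~(i), and let $F\colon\B\to\A$ be ULF with $\B$ patch-finite. Then
$\zeta_\B=F^*\zeta_\A$ has inverse $F^*\mu_\A$, and
Theorem~\ref{thm:haigh} gives~(ii). The forgetful functor $a/\A\to\A$ is
ULF, so (ii) implies~(iii). Lemma~\ref{lemma:blocks} shows that (iii)
implies~(iv). The substantial implication, from (iv) to~(i), is the case
$\alpha=\zeta$ of Theorem~\ref{thm:units}.

There is exactly one map $1_a\to f$ in $a/\A$, and it lies over $f$. So the
last statement is the formula of Theorem~\ref{thm:haigh} for $a/\A$.
\end{proof}

\begin{cor}\label{cor:components}
A finely finite category has fine M\"obius inversion over $k$ if and only
if each of its strong components does.
\end{cor}

\begin{proof}
For an idempotent $e$ on $a$, the category $\LL(e)$ is the same whether it
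is formed in the whole category or in the strong component of $a$.
\end{proof}

\begin{example}\label{eg:four}
Let $M=\{1,x,x^2,x^3\}$ be the monoid with $x^4=x^2$. It is gaunt, and it
has coarse M\"obius inversion over $\Q$ since $\det M=4$. The category
$\LL(x^2)$ has objects $x^2$ and $x^3$, and each of its four homsets has
two elements. So $d(x^2)=0$, and $M$ has fine M\"obius inversion over no
ring.
\end{example}

\section{Changing the composition}
\label{sec:graph}

Example~\ref{eg:four} shows that the literal converse of
Theorem~\ref{thm:haigh} is false, even for gaunt categories. It becomes
true if we may redefine the composition.

\begin{thm}\label{thm:graph}
A patch-finite category $\A$ has coarse M\"obius inversion over $k$ if and
only if some category with the same underlying graph has fine M\"obius
inversion over $k$.

More precisely, for each skeletal patch-finite $\A$ there is a category
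$\A^\flat$ with the same objects, maps and identities such that, over every
ring, $\A^\flat$ has fine M\"obius inversion if and only if $\A$ has coarse
M\"obius inversion.
\end{thm}

We first describe a construction that will be used again in
Section~\ref{sec:embed}. We then treat a single strong component, and
finally put the components together.

\subsection*{Inflations}

A \demph{semicategory} is defined like a category, but need not have
identities. Let $\I$ be a semicategory, and let $O$ be a set of objects
that do have identities in $\I$. Enlarge $\I$ by adding
\begin{itemize}
\item any set of new maps $u$ whose domains and codomains lie outside $O$,
each with a chosen parallel map $\bar u$ of $\I$;
\item a \demph{new identity} on each object outside $O$.
\end{itemize}
Put $\bar u=u$ for $u$ in $\I$. Let the new identities act as identities,
and call all other maps \demph{ordinary}. Define the composite of ordinary
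maps $u$ and $v$ to be $\bar v\bar u$. Both bracketings of a composite of
three ordinary maps give $\bar w\bar v\bar u$, and every map into or out of
an object of $O$ lies in $\I$. So we obtain a category, which we call an
\demph{inflation} of $\I$.

\begin{lemma}\label{lemma:inflation}
Let $\B$ be an inflation of $\I$, let $\C$ be finely finite, and let
$\pi\colon\B\to\C$ be a bijective-on-objects functor with finite fibres.
Suppose that every map of $\C$ is the image of an ordinary map, and that a
composite $wvu$ of ordinary maps depends on $v$ only through $\pi v$. Then
$\B$ is finely finite, and it has fine M\"obius inversion over $k$ if and
only if $\pi_!\zeta_\B$ is invertible in $k\C$.
\end{lemma}

\begin{proof}
Each of the finitely many factorizations of $\pi f$ has finitely many
lifts, so $\B$ is finely finite. Let $T$ be the set of new identities. The
only factorization of $t\in T$ is $t=tt$, so restriction to $T$ is a
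homomorphism from $k\B$ to the product algebra $k^T$. Together with
$\pi_!$, it gives a homomorphism
\[
\phi\colon k\B\to k\C\times k^T.
\]
This is surjective, because each fibre of $\pi$ contains an ordinary map.
Its kernel $N$ consists of the functions that vanish on $T$ and sum to zero
on each fibre. For $\alpha,\beta,\gamma\in N$,
\[
(\alpha*\beta*\gamma)(f)=\sum_{wvu=f}\alpha(u)\beta(v)\gamma(w),
\]
and only ordinary maps contribute. For fixed ordinary $u$ and $w$, the
ordinary maps $v$ with $wvu=f$ are all the ordinary maps in certain fibres
of $\pi$, so $\beta$ sums to zero over them. Hence $N^3=0$. It follows that
$\zeta_\B$ is invertible if and only if
$\phi(\zeta_\B)=(\pi_!\zeta_\B,1)$ is.
\end{proof}

\subsection*{One strong component}

Call a category \demph{strongly connected} if it has exactly one strong
component.

\begin{lemma}\label{lemma:omega}
In a finite strongly connected category $\C$, one can choose maps
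$\omega_{ab}\colon a\to b$ such that $\omega_{bc}\omega_{ab}=\omega_{ac}$
for all objects $a,b,c$.
\end{lemma}

\begin{proof}
Fix an object $p$, put $M=\C(p,p)$, and choose an idempotent $e\in M$ with
$eMe$ as small as possible. If $e'\in eMe$ is idempotent then
$e'Me'\subseteq eMe$, so these sets are equal and $e=e'ee'=e'$. Every
element of $eMe$ has an idempotent power, so $eMe$ is a group with identity
$e$.

For each $a$, choose $s_a\colon p\to a$ and $r_a\colon a\to p$ with
$s_ae=s_a$ and $er_a=r_a$. Then $r_as_a\in eMe$. Replacing $r_a$ by
$(r_as_a)^{-1}r_a$, we may assume that $r_as_a=e$. Now put
$\omega_{ab}=s_br_a$.
\end{proof}

\begin{lemma}\label{lemma:flat}
Let $\C$ be finite, skeletal and strongly connected. There are a category
$\C^\flat$ with the same objects, maps and identities, and an
identity-on-objects functor $\rho\colon\C^\flat\to\C$, such that
$\C^\flat$ has fine M\"obius inversion over a ring $k$ if and only if
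$\det\C$ is a unit of $k$.
\end{lemma}

\begin{proof}
Let $O$ be the set of objects whose only endomorphism is the identity. Any
two of them are isomorphic, so $\#O\leq1$. We choose nonempty sets $R(a)$
and $S(a)$, and identify $S(b)\times R(a)$ with a subset $\I(a,b)$ of
$\C(a,b)$, as follows.

If $O=\emptyset$, let each $R(a)$ and $S(a)$ be a singleton, and let
$\I(a,b)$ consist of any one non-identity map $a\to b$.

If $O=\{p\}$, put $R(a)=\C(a,p)$ and $S(b)=\C(p,b)$, and identify $(s,r)$
with $sr$. This is injective, since $r=r'(sr)$ and $s=(sr)s'$ for any
$r'\in R(b)$ and $s'\in S(a)$. Every map into or out of $p$ lies in $\I$.
No identity other than $1_p$ lies in $\I$, since $sr=1_a$ would make $a$
isomorphic to $p$.

In both cases, make $\I$ a semicategory by $(s',r')(s,r)=(s',r)$. If
$O=\{p\}$ then $R(p)$ and $S(p)$ are singletons, so $1_p$ is an identity in
$\I$. For each non-identity map $u$ of $\C$ outside $\I$, choose a parallel
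map $\bar u$ in $\I$. Use the identities of the objects outside $O$ as new
identities. The resulting inflation $\C^\flat$ has the same objects, maps
and identities as $\C$.

Let $\K$ have the same objects as $\C$ and exactly one map in each homset,
and let $\pi\colon\C^\flat\to\K$ be the identity-on-objects functor. A
composite $wvu$ of ordinary maps is determined by $\bar w$ and $\bar u$, so
Lemma~\ref{lemma:inflation} applies. Here $k\K$ is a matrix algebra and
$\pi_!\zeta$ is the matrix $(\#\C(a,b))$. This proves the statement on
M\"obius inversion.

Finally, let $\rho$ fix identities and send every other map $a\to b$ to the
map $\omega_{ab}$ of Lemma~\ref{lemma:omega}. A composite $a\to b\to c$ of
non-identity maps in $\C^\flat$ lies in $\I$. So it is either a
non-identity map or $1_p=\omega_{pp}$, and in both cases its image is
$\omega_{ac}=\omega_{bc}\omega_{ab}$. Hence $\rho$ is a functor.
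\end{proof}

\subsection*{The general case}

\begin{proof}[Proof of Theorem~\ref{thm:graph}]
Let $\A$ be skeletal and patch-finite, and apply Lemma~\ref{lemma:flat} to
each strong component $\C$. Call a map of $\A$ \emph{crossing} if its
domain and codomain lie in different strong components. A composite is
crossing if and only if at least one of its factors is. Extend the functors
$\rho$ to a function on all maps by putting $\rho(u)=u$ for crossing $u$.

We define a new composition $v\cdot u$. If $u$ and $v$ lie in a strong
component $\C$, compose them in $\C^\flat$. Otherwise, put
$v\cdot u=\rho(v)\rho(u)$, the composite being taken in $\A$. The identity
laws hold, and $\rho(v\cdot u)=\rho(v)\rho(u)$ in all cases. Associativity
holds within each strong component. For any other composable triple, both
bracketings are crossing and hence fixed by $\rho$, so both equal
$\rho(w)\rho(v)\rho(u)$. This defines $\A^\flat$. It is patch-finite,
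having the same graph as $\A$, and its strong components are the
categories $\C^\flat$.

By Corollary~\ref{cor:components} and Lemma~\ref{lemma:flat}, $\A^\flat$
has fine M\"obius inversion over $k$ if and only if every $\det\C$ is a
unit of $k$. By Lemma~\ref{lemma:blocks}, this says that $\A$ has coarse
M\"obius inversion over $k$. The second statement is proved.

In the first statement, `if' is Theorem~\ref{thm:haigh}. For `only if',
note that distinct isomorphic objects would give two equal rows in the
matrix of a strong component. So a category with coarse M\"obius inversion
is skeletal, and the second statement applies.
\end{proof}

\section{M\"obius categories over an arbitrary ring}
\label{sec:mobius}

Theorem~\ref{thm:leinster} fails with $\Q$ in place of $\Z$. The monoid
$\{1,e\}$ with $e^2=e\neq1$ has $d(1)=1$ and $d(e)=2$, so all its
subcategories have fine M\"obius inversion over $\Q$. Here we find exactly
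how far the notion of subcategory must be widened to repair this.

\begin{defn}
Let $n\geq1$. An \demph{$n$-fold subcategory} of $\A$ is a category $\B$
with a faithful functor $U\colon\B\to\A$ such that at most $n$ objects lie
over each object of $\A$, and every isomorphism lying over an identity is
an identity.
\end{defn}

Functors satisfying the last condition are called amnestic~\cite{AHS}. The
$1$-fold subcategories are, up to isomorphism, the ordinary subcategories.
An $n$-fold subcategory of a finely finite category is finely finite, since
$U$ is faithful and has finite fibres on objects.

\begin{thm}\label{thm:sharp}
For a ring $k$ and an integer $n\geq1$, the following are equivalent:
\begin{enumerate}
\item the M\"obius categories are exactly the finely finite categories all
of whose $n$-fold subcategories have fine M\"obius inversion over $k$;
\item $n\geq5$, or $(n+1)!$ is not a unit of $k$.
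\end{enumerate}
\end{thm}

For a finite poset $P$, let $\chi(P)$ be the sum of the entries of the
matrix $\zeta_P^{-1}$. By Hall's formula \cite[Example~1.1]{NMI}, it is the
Euler characteristic of the simplicial complex of chains in $P$. Let $J$ be
the matrix with all entries $1$. Since $\det\zeta_P=1$ and $J$ has rank at
most one,
\begin{equation}\label{eq:rank-one}
\det(\zeta_P+J)=1+\operatorname{tr}(\zeta_P^{-1}J)=1+\chi(P).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $\B$ be an $n$-fold subcategory of a M\"obius category. Any idempotent
or isomorphism of $\B$ lies over an identity, and so is an identity, by
faithfulness or amnesticity respectively. Thus $\B$ is M\"obius and has
fine M\"obius inversion over $k$.

Now assume~(ii), and let $\A$ be a finely finite category whose $n$-fold
subcategories all have fine M\"obius inversion over $k$. In particular $\A$
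does, so it is gaunt by Lemma~\ref{lemma:gaunt}. Suppose that
$e\colon a\to a$ is a non-identity idempotent. Given a poset $P$ with at
most $n$ elements, let $\B_P$ have the elements of $P$ as objects, with
\[
\B_P(x,y)=
\begin{cases}
\{1_a,e\}&\text{if }x\leq y,\\
\{e\}&\text{otherwise,}
\end{cases}
\]
and composition as in $\A$. This is an $n$-fold subcategory of $\A$. It is
strongly connected if $P\neq\emptyset$, and $\det\B_P=1+\chi(P)$
by~\eqref{eq:rank-one}. So $1+\chi(P)$ is a unit of $k$, by
Theorem~\ref{thm:haigh} and Lemma~\ref{lemma:blocks}.

Taking $P$ to be an antichain shows that $2,\ldots,n+1$ are units. Hence
$n\geq5$, by~(ii). But then we may take $P$ to consist of two minimal and
three maximal elements, each minimal element being below each maximal one.
This has $\chi(P)=5-6=-1$, so $0$ is a unit, a contradiction. Therefore
$\A$ is M\"obius, and (i) holds.

Conversely, suppose that $n\leq4$ and that $(n+1)!$ is a unit. Let $\B$ be
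an $n$-fold subcategory of the monoid $\{1,e\}$, which is not M\"obius. We
show that $\B$ has fine M\"obius inversion over $k$, so that (i) fails.

Each map of $\B$ is labelled $1$ or $e$, and parallel maps with the same
label are equal. Write $x\leq y$ if there is a map $x\to y$ labelled $1$.
This is a partial order, by amnesticity. If $hg=1_x$ then $g$ and $h$ are
labelled $1$, so both are identities. Hence $d(1_x)=1$.

Any other idempotent $f\colon x\to x$ is labelled $e$. Let $P$ be the poset
of objects in the strong component of $x$. For all $y,z\in P$ there is a
map $y\to z$ labelled $e$, obtained by passing through $f$. The objects of
$\LL(f)$ are the maps $g_y\colon x\to y$ labelled $e$, one for each
$y\in P$, and every map $h\colon y\to z$ satisfies $hg_y=g_z$. So the
matrix of $\LL(f)$ is $\zeta_P+J$, and $d(f)=1+\chi(P)$.

Since $\#P\leq4$, each connected component of the comparability graph of
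$P$ either has a vertex adjacent to all its other vertices, or is a path on
four vertices, or is a cycle on four vertices. Its contribution to
$\chi(P)$ is $1$, $1$ or $0$ respectively. Hence $1\leq d(f)\leq n+1$, so
$d(f)$ is a unit of $k$. Theorem~\ref{thm:local} completes the proof.
\end{proof}

\begin{cor}
Theorem~\ref{thm:leinster} holds with $k$ in place of $\Z$ if and only if
$2$ is not a unit of $k$. Its analogue for $5$-fold subcategories holds
over every ring, and over $\Q$ the number $5$ cannot be lowered. \qed
\end{cor}

When $2$ is a unit, one may still ask which categories have fine M\"obius
inversion in all their ordinary subcategories. We give no description of
them beyond the test supplied by Theorem~\ref{thm:local}. The next example
shows that any description must involve some arithmetic.

\begin{example}
Let $G$ be a group of prime order $q$ with identity $e$, and let $M$ be $G$
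with a new identity $1$ adjoined. The submonoids of $M$ are $\{1\}$,
$\{1,e\}$ and $M$. In $M$ we have $d(1)=1$ and $d(e)=\det(1+J)=q+1$. So all
subcategories of $M$ have fine M\"obius inversion over $\Z[1/2]$ if and
only if $q$ is a Mersenne prime.
\end{example}

It is also natural to ask whether \emph{full} subcategories suffice in
Theorem~\ref{thm:leinster}. They do if all endomorphism monoids are finite,
since by Theorem~\ref{thm:haigh} a finite monoid with fine M\"obius
inversion over $\Z$ is trivial. In general they do not.

\begin{example}
Take the semicategory with objects $1$ and $2$, four maps
$z_{ij}\colon i\to j$, and two further maps $1\to2$, in which every
composite $i\to j\to l$ is $z_{il}$. Let $M$ be the set of words in these
six maps, including the empty word, in which no two adjacent letters are
composable. Multiply words by concatenating them and then composing each
maximal run of composable letters. This makes $M$ a monoid.

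Nonempty words of lengths $m$ and $m'$ have a product of length at least
$m+m'-1$. So $M$ is finely finite, and its idempotents are $1$, $z_{11}$
and $z_{22}$. Clearly $d(1)=1$. The objects of $\LL(z_{ii})$ are $z_{i1}$
and $z_{i2}$. A map $z_{ij}\to z_{il}$ is a letter $j\to l$ or, if $j=l$,
the empty word. Hence
\[
d(z_{ii})=\det\begin{pmatrix}2&3\\1&2\end{pmatrix}=1.
\]
Thus $M$ has fine M\"obius inversion over every ring, but is not M\"obius.
\end{example}

\section{Embeddings}
\label{sec:embed}

By Lemma~\ref{lemma:gaunt}, a category with fine M\"obius inversion cannot
contain a nontrivial isomorphism. We now show that there is no other
restriction on its subcategories. For instance, the monoid of
Example~\ref{eg:four} is an endomorphism monoid in a finite category with
fine M\"obius inversion over $\Z$.

\begin{thm}\label{thm:embed}
For a finely finite category $\A$, the following are equivalent:
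\begin{enumerate}
\item $\A$ is gaunt;
\item $\A$ is a full subcategory of a finely finite category $\B$ having
fine M\"obius inversion over every ring;
\item $\A$ is a subcategory of a finely finite category having fine
M\"obius inversion over some ring.
\end{enumerate}
If $\A$ is finite and gaunt, then $\B$ can be taken to be finite.
\end{thm}

\begin{proof}
Clearly (ii) implies~(iii), and (iii) implies~(i) by
Lemma~\ref{lemma:gaunt}. Assume~(i).

Let $\varepsilon$ and $\eta$ be the indicator functions of the split
epimorphisms and the split monomorphisms of $\A$. The split epimorphisms
form a subcategory containing all the objects. It is M\"obius, because $\A$
is gaunt and an epic idempotent is an identity. Its zeta function is
therefore invertible, and pushing forward along the inclusion shows that
$\varepsilon$ is invertible in $k\A$, for every $k$. The same holds for
$\eta$. A map that is both split epic and split monic is an isomorphism, so
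\begin{equation}\label{eq:both}
\varepsilon(f)\eta(f)=\delta(f)\qquad\text{for all }f.
\end{equation}

We define a semicategory $\I$. Its objects are the pairs $(a,i)$ with
$a\in\A$ and $i\in\{0,1,2\}$. A map $(a,i)\to(b,j)$ is a triple $(s,f,r)$
with $f\colon a\to b$ and $s,r\in\{0,1\}$, subject to two conditions:
\begin{itemize}
\item $r=1$ is allowed only if $i=1$ and $f$ is split monic;
\item $s=1$ is allowed only if $j=2$ and $f$ is split epic.
\end{itemize}
Composition is given by
\[
(s',f',r')(s,f,r)=\bigl(s'\varepsilon(f'f),\ f'f,\ r\eta(f'f)\bigr).
\]
If $f''f'f$ is split epic then so is $f''f'$, and if it is split monic then
so is $f'f$. So both bracketings of a triple composite give
\begin{equation}\label{eq:triple}
\bigl(s''\varepsilon(f''f'f),\ f''f'f,\ r\eta(f''f'f)\bigr).
\end{equation}
The map $(0,1_a,0)$ on $(a,0)$ is an identity. Let $O$ be the set of
objects $(a,0)$. Form an inflation $\B$ of $\I$ by adding, besides the new
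identities, one map $u_a\colon(a,2)\to(a,1)$ for each $a$, with
$\bar u_a=(0,1_a,0)$. The full subcategory of $\B$ on $O$ is $\A$, and $\B$
is finite if $\A$ is.

Let $\K$ have objects $0,1,2$ and exactly one map in each homset. There is
an identity-on-objects functor $\pi\colon\B\to\A\times\K$ that sends
$(s,f,r)$ to the map with first coordinate $f$, and $u_a$ to the map with
first coordinate $1_a$. It has finite fibres, and by~\eqref{eq:triple} it
satisfies the hypotheses of Lemma~\ref{lemma:inflation}.

The algebra $k(\A\times\K)$ is the algebra of $3\times3$ matrices over
$k\A$, with rows indexed by the domain in $\K$. Counting the maps in each
fibre and using~\eqref{eq:both}, we find
\[
\pi_!\zeta_\B=
\begin{pmatrix}
\zeta&\zeta&\zeta+\varepsilon\\
\zeta+\eta&\zeta+\eta+\delta&\zeta+\eta+\varepsilon+\delta\\
\zeta&\zeta+\delta&\zeta+\varepsilon+\delta
\end{pmatrix}.
\]
Subtract row $2$ from row $1$, then row $0$ from row $2$. Next subtract
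column $1$ from column $2$, then column $0$ from column $1$. The result is
\[
\begin{pmatrix}
\zeta&0&\varepsilon\\
\eta&0&0\\
0&\delta&0
\end{pmatrix}.
\]
Moving the top row to the bottom gives a triangular matrix whose diagonal
entries $\eta$, $\delta$, $\varepsilon$ are invertible. So
$\pi_!\zeta_\B$ is invertible, and Lemma~\ref{lemma:inflation}
gives~(ii).
\end{proof}

\appendix

\section{Units of the incidence algebra}
\label{app:units}

Here we prove the result used in Theorem~\ref{thm:local}. Let $\A$ be
finely finite. For $\alpha\in k\A$ and maps $g,g'$ with the same domain,
put
\[
\hat\alpha(g,g')=\sum_{h\colon hg=g'}\alpha(h).
\]

\begin{thm}\label{thm:units}
An element $\alpha\in k\A$ is invertible if and only if, for every
idempotent $e$ of $\A$, the matrix $(\hat\alpha(g,g'))_{g,g'\in\LL(e)}$ is
invertible over $k$.
\end{thm}

For a M\"obius category these matrices are the scalars $\alpha(1_a)$, and
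we recover the criterion of Content, Lemay and Leroux~\cite{CLL}.

Call $u$ a \demph{factor} of $f$ if $f=xuy$ for some maps $x$ and $y$. This
is a preorder on the maps of $\A$, and each map has finitely many factors.
A set of maps is \demph{closed} if it contains all factors of its members.
For a finite closed set $F$, the functions $F\to k$ form an algebra
$\Lambda_F$ under convolution, and restriction $k\A\to\Lambda_F$ is a
surjective homomorphism.

If $V$ is a right $\Lambda_F$-module, write $v\cdot g$ for the action on
$v\in V$ of the indicator function of $g$; this is zero if $g\notin F$.
Then $(v\cdot g)\cdot h$ is $v\cdot(hg)$ if $hg$ is defined, and zero
otherwise. Call $g$ \demph{live} if $V\cdot g\neq0$. The live maps form a
closed subset of $F$.

\begin{lemma}\label{lemma:apex}
Let $k$ be a field and $V$ a simple right $\Lambda_F$-module. There is a
live idempotent $e$ such that every live map $g$ with $ge=g$ is an object
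of $\LL(e)$.
\end{lemma}

\begin{proof}
The set of live maps is finite and nonempty. So we may choose a live map
$f$ that is maximal, in the sense that every live map having $f$ as a
factor is itself a factor of $f$. Let $X$ be the set of maps having $f$ as
a factor.

The indicator functions of the maps in $X\cap F$ span an ideal $N$ of
$\Lambda_F$ with $VN\neq0$. Hence $VN=V$, and $VN^n=V$ for all $n$. Taking
$n>\#F$, we obtain a live composite $g_n\cdots g_1$ with all $g_i\in X$.
The partial composites $g_i\cdots g_1$ are live, so two of them are equal.
Thus $wu=u$ for some live $u$ and some endomorphism $w\in X$. All powers of
$w$ are factors of $u$, so they are live and finite in number. One of the
positive powers is therefore a live idempotent $e\colon a\to a$, and
$e\in X$.

Let $g$ be live with $ge=g$. Then $g\in X$, so $g$ is a factor of $f$ and
hence of $e$, say $e=xgy$. Put $z=xg\colon a\to a$. Then $ze=z$ and
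$e=zy=zey$, so $e=z^my^m$ for all $m\geq1$. In particular, the powers of
$z$ are factors of $e$, so $z^m$ is idempotent for some $m\geq1$. For this
$m$,
\[
e=z^my^m=z^mz^my^m=z^me=z^m=(z^{m-1}x)g.
\]
Hence $g$ is an object of $\LL(e)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:units}]
For each object $a$, the assignment $\alpha\mapsto\hat\alpha$ is an algebra
homomorphism $k\A\to\kp(a/\A)$, as a direct calculation shows. So `only if'
follows from Lemma~\ref{lemma:blocks}.

Conversely, suppose that all the matrices are invertible. Every map lies in
a finite closed set, and the union of two finite closed sets is another. If
$\alpha$ has an inverse in each $\Lambda_F$, then by uniqueness these
inverses fit together to give an inverse in $k\A$. So fix $F$.

The algebra $\Lambda_F$ is a free $k$-module of finite rank. Thus $\alpha$
is invertible in it if and only if right multiplication by $\alpha$ has
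unit determinant. This can be tested modulo each maximal ideal of $k$, and
the hypothesis is preserved by such a reduction. So we may assume that $k$
is a field. By taking a composition series of $\Lambda_F$, it then suffices
to show that $\alpha$ acts bijectively on each simple right
$\Lambda_F$-module $V$.

Take $e\colon a\to a$ as in Lemma~\ref{lemma:apex}, and choose $v\neq0$ in
$V\cdot e$, so that $v\cdot e=v$. Since $V$ is simple, it is spanned by the
vectors $v\cdot h=v\cdot(he)$, where $h$ has domain $a$. By the lemma, each
$he$ is either an object of $\LL(e)$ or not live. So $V$ is spanned by the
vectors $v\cdot g$ with $g\in\LL(e)$. For such a $g$, the lemma similarly
gives
\[
(v\cdot g)\alpha=\sum_h\alpha(h)\,v\cdot(hg)
=\sum_{g'\in\LL(e)}\hat\alpha(g,g')\,v\cdot g'.
\]
The matrix on the right is invertible, so every $v\cdot g'$ lies in
$V\alpha$. Hence $\alpha$ acts surjectively on the finite-dimensional space
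$V$, and therefore bijectively.
\end{proof}

\section{Rigs}
\label{app:rigs}

The definitions of Section~\ref{sec:review} make sense over any commutative
rig (semiring) $k$. If $1$ has an additive inverse, then every element
does. In the remaining case, M\"obius inversion almost never occurs.

\begin{propn}
Let $k$ be a commutative rig in which $1$ has no additive inverse.
\begin{enumerate}
\item A finely finite category has fine M\"obius inversion over $k$ if and
only if all its maps are identities.
\item A patch-finite category $\A$ has coarse M\"obius inversion over $k$
if and only if all its maps are endomorphisms and each $\#\A(a,a)$ is a
unit of $k$.
\end{enumerate}
\end{propn}

\begin{proof}
In both parts, `if' is clear. For the converses, note that each term of a
sum equal to $0$ has an additive inverse, and that the elements with
additive inverses are closed under addition.

(i) Suppose that $f\colon a\to b$ is not an identity, so that
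$\sum_{hg=f}\mu(g)=0$. Whenever $hg=1_a$ we have $(fh)g=f$, so $\mu(g)$ has
an additive inverse. Then so does $\sum_{hg=1_a}\mu(g)=1$, a contradiction.

(ii) Suppose that there is a map $a\to b$ with $a\neq b$. Then
$\sum_{c\in[a,b]}\mu(a,c)\,\#\A(c,b)=0$. Each $\#\A(c,b)$ here is a positive
integer, so each $\mu(a,c)$ has an additive inverse. Since
$[a,a]\subseteq[a,b]$, so does $\sum_{c\in[a,a]}\mu(a,c)\,\#\A(c,a)=1$, a
contradiction. Hence $\zeta$ is diagonal, and its diagonal entries must be
units.
\end{proof}

There are monoids of every positive order. So over such a rig, the first
statement of Theorem~\ref{thm:graph} holds if and only if no integer
$n\geq2$ is a unit of $k$. For example, it holds over the natural numbers
and fails over the nonnegative rationals.

\end{document}
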